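\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\tp}{\mathsf{tp}}
\newcommand{\ty}{\operatorname{ty}}
\newcommand{\limp}{\Rightarrow}
\newcommand{\pv}{\triangleright}
\newcommand{\ob}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\xN}{\mathcal{N}}
\newcommand{\xT}{\mathcal{T}}
\newcommand{\rl}[1]{\mathcal{N}_{\mathrm{#1}}}
\newcommand{\nd}[3]{\frac{#1}{#2}\,\text{\scriptsize #3}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}

\title{Complete Cut-Free Tableaux for Dependently-Typed Higher-Order Logic without Erasure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Complete Tableaux for DHOL without Erasure}
\institute{}
\maketitle

\begin{abstract}
Dependently-typed higher-order logic (DHOL) identifies types whose arguments are provably equal, so its typing relation is undecidable. Niederhauser, Brown and Kaliszyk gave native tableau rules for DHOL. These rules are incomplete and are supplemented by an erasure to higher-order logic (HOL). We present a cut-free calculus which is sound and complete without any erasure. Its side conditions are decidable, its rules may be applied in any order, and it also characterizes typing and type equality. As in HOL, a quantifier has infinitely many instances on a branch only if it ranges over functions. The completeness proof extends the method of possible values from terms to types. Two examples show that the earlier calculus, as stated, differs from DHOL provability in both directions because of the erasure.
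\keywords{Tableaux \and Dependent Types \and Higher-Order Logic \and Cut-Free Completeness}
\end{abstract}

\section{Introduction}

Once types may mention terms, comparing two types can require a proof. Let $\mathsf{lst}\,n$ be the type of lists of length $n$. A term of type $\mathsf{lst}\,(\mathsf{plus}\,0\,n)$ may instantiate a quantifier over $\mathsf{lst}\,n$, but only because $\mathsf{plus}\,0\,n=n$ follows from the axioms. The logic DHOL of Rothgang et al.~\cite{RRB23} adds such types to classical HOL. A proof search procedure for DHOL therefore cannot decide which terms it is allowed to use.

The established remedy is to erase the dependencies and call a HOL prover \cite{RRB23}. This approach has been extended to choice \cite{RBK24}, subtyping \cite{RR25} and polymorphism \cite{RKR26}. Niederhauser et al.~\cite{NBK24} gave tableau rules which act on DHOL itself and which outperformed the erasure in their experiments. These native rules are incomplete, and the quantifier rule has an undecidable side condition. The main theorems of \cite{NBK24} concern refutations in three stages (native rules, erasure, HOL rules), and completeness rests on the last two. Rabe has since developed Henkin-style models for DHOL with soundness and completeness theorems; see the accounts in \cite{RKRS25,BK26}. We know of no complete calculus for DHOL which is both native and cut-free.

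In this paper we give such a calculus $\xN$ and prove that \emph{a well-formed context is inconsistent in DHOL if and only if it is refutable in $\xN$}. No stages are imposed and all side conditions are decidable. Whenever a rule needs a typing fact, the equations behind this fact become additional alternatives. For instance, instantiating $\forall x{:}\mathsf{lst}\,n.\,s$ with a variable $y$ of type $\mathsf{lst}\,(\mathsf{plus}\,0\,n)$ yields
\[\mathsf{plus}\,0\,n\neq n\ \mid\ s[x/y].\]
These equations are the type correctness conditions familiar from PVS \cite{ROS98} and from the type checkers of \cite{RRB23,NBK24}. They are never added positively, so they do not act as cut formulas. We also retain the restriction of Backes and Brown \cite{BB11} to finitely many instantiations at base types, although dependent base types may be empty.

The difficulty lies in completeness. An open branch need not decide an equation, so it need not decide whether a term is well-typed. We use the possible values of Takahashi \cite{T67} and Prawitz \cite{P68}, in the form given by Brown \cite{B07} and by Brown and Smolka \cite{BS10}. The new ingredient is that types have possible values too, and that a term can take a value only if the branch does not deny its typing conditions.

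Section~\ref{sec:prelim} fixes the logic. Section~\ref{sec:calc} defines $\xN$ and proves it sound and complete, and Section~\ref{sec:check} applies it to type checking. Section~\ref{sec:erasure} gives counterexamples to the soundness and completeness theorems of \cite{NBK24} as stated. None of our proofs depends on the erasure.

\section{Preliminaries}\label{sec:prelim}

\subsection{DHOL}

We write the theory and the context of \cite{NBK24} as a single list.
\begin{align*}
\Gamma&::=\cdot\mid\Gamma,a{:}\Pi\Delta.\tp\mid\Gamma,x{:}A\mid\Gamma,s\tag{contexts}\\
A,B,C&::=o\mid a\,t_1\dots t_n\mid\Pi x{:}A.B\tag{types}\\
s,t,u,v&::=x\mid\lambda x{:}A.s\mid s\,t\mid\bot\mid\lnot s\mid s\limp t\mid s=_At\mid\forall x{:}A.s\tag{terms}
\end{align*}
Declared names are distinct, and expressions (terms and types) are taken modulo renaming of bound variables. A \emph{telescope} $\Delta=x_1{:}A_1,\dots,x_n{:}A_n$ is a list of variable declarations, and $\Delta_a$ is the telescope of $a$. The \emph{base type} $a\,t_1\dots t_n$ is \emph{simple} if $n=0$ and \emph{dependent} otherwise. A type is simple if all its base types are. We write $e[\vec s]$ for $e[x_1/s_1,\dots,x_n/s_n]$ and $\Gamma\vdash\vec s:\Delta$ if $\Gamma\vdash s_i:A_i[\vec s]$ for all $i$. By $\vec s=_\Delta\vec t$ we denote the list of equations
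\[s_1=_{A_1}t_1,\ \dots,\ s_n=_{A_n[\vec s]}t_n.\]
For a list $L$ of formulas, $\Gamma\vdash L$ means that all members are provable.

The empty context is well-formed. A well-formed $\Gamma$ may be extended by $x{:}A$ if $\Gamma\vdash A\,\tp$, by $s$ if $\Gamma\vdash s:o$, and by $a{:}\Pi\Delta.\tp$ if $\Gamma,\Delta$ is well-formed. The other judgments are defined in Figure~\ref{fig:nd}. This is the calculus of \cite[Fig.~1]{NBK24} with explicit rules for $o\equiv o$ and conversion, which are used tacitly there and are present in \cite{RKR26}. As in these papers, judgments speak about well-formed objects only. Formally, each rule has the \emph{tacit premises} that the context is well-formed, that the types in a conclusion $s:A$ or $A\equiv B$ are well-formed, and that a concluded formula has type $o$.

\begin{figure}[t]
\small
\begin{gather*}
\nd{}{\vdash o\,\tp}{}\quad
\nd{\vdash\vec s:\Delta_a}{\vdash a\,\vec s\ \tp}{type}\quad
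\nd{\vdash A\,\tp\quad x{:}A\vdash B\,\tp}{\vdash\Pi x{:}A.B\ \tp}{}\quad
\nd{}{\vdash o\equiv o}{}\\
\nd{\vdash\vec s=_{\Delta_a}\vec t}{\vdash a\,\vec s\equiv a\,\vec t}{congBT}\quad
\nd{\vdash A\equiv A'\quad x{:}A\vdash B\equiv B'}{\vdash\Pi x{:}A.B\equiv\Pi x{:}A'.B'}{cong$\Pi$}\quad
\nd{x{:}A\in\Gamma}{\vdash x:A}{}\\
\nd{\vdash s:A\quad\vdash A\equiv B}{\vdash s:B}{conv}\quad
\nd{x{:}A\vdash s:B}{\vdash(\lambda x{:}A.s):\Pi x{:}A.B}{}\quad
\nd{\vdash s:\Pi x{:}A.B\quad\vdash t:A}{\vdash s\,t:B[x/t]}{}\\
\nd{}{\vdash\bot:o}{}\quad
\nd{\vdash s:o}{\vdash\lnot s:o}{}\quad
\nd{\vdash s:o\quad s\vdash t:o}{\vdash(s\limp t):o}{}\quad
\nd{\vdash s:A\quad\vdash t:A}{\vdash(s=_At):o}{}\quad
\nd{x{:}A\vdash s:o}{\vdash(\forall x{:}A.s):o}{}\\
\nd{\vdash s:A}{\vdash s=_As}{refl}\quad
\nd{\vdash s=_At}{\vdash t=_As}{sym}\quad
\nd{\vdash(\lambda x{:}A.s)\,t:B}{\vdash(\lambda x{:}A.s)\,t=_Bs[x/t]}{beta}\\
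\nd{\vdash s:\Pi x{:}A.B\quad x\text{ not in }s}{\vdash s=_{\Pi x:A.B}\lambda x{:}A.s\,x}{eta}\quad
\nd{\vdash s=_{\Pi x:A.B}s'\quad\vdash t=_At'}{\vdash s\,t=_{B[x/t]}s'\,t'}{congAppl}\\
\nd{\vdash A\equiv A'\quad x{:}A\vdash s=_Bs'}{\vdash\lambda x{:}A.s=_{\Pi x:A.B}\lambda x{:}A'.s'}{cong$\lambda$}\quad
\nd{\vdash A\equiv A'\quad x{:}A\vdash s=_os'}{\vdash(\forall x{:}A.s)=_o(\forall x{:}A'.s')}{cong$\forall$}\\
\nd{\vdash s=_ot\quad\vdash t}{\vdash s}{cong$\vdash$}\quad
\nd{s\in\Gamma}{\vdash s}{}\quad
\nd{\vdash s:o\quad\vdash\bot}{\vdash s}{}\quad
\nd{\vdash s:o\quad s\vdash\bot}{\vdash\lnot s}{}\quad
\nd{\vdash s\quad\vdash\lnot s}{\vdash\bot}{}\\
\nd{\vdash\lnot\lnot s}{\vdash s}{}\quad
\nd{\vdash s:o\quad s\vdash t}{\vdash s\limp t}{}\quad
\nd{\vdash s\limp t\quad\vdash s}{\vdash t}{}\quad
\nd{x{:}A\vdash s}{\vdash\forall x{:}A.s}{}\quad
\nd{\vdash\forall x{:}A.s\quad\vdash t:A}{\vdash s[x/t]}{}\\
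\nd{\vdash s\,\bot\quad\vdash s\,(\lnot\bot)}{\vdash\forall x{:}o.\,s\,x}{boolExt}\quad
\nd{\vdash s:o\quad x{:}A\vdash s\quad A\text{ simple}}{\vdash s}{nonempty}
\end{gather*}
\caption{The rules of DHOL. Only additions to the ambient context $\Gamma$ are shown.}
\label{fig:nd}
\end{figure}

\subsection{Skeletons}

The \emph{skeleton} of a type is the simple type obtained by deleting the arguments of its base types. An expression or context is \emph{shallowly typed} if it obeys the formation and typing rules when types are compared by their skeletons only. This is decidable and holds for everything well-formed. From now on, all expressions and contexts are shallowly typed, and substitutions respect skeletons. Types have a \emph{weight}, which depends only on the skeleton:
\[w(o)=1,\qquad w(\Pi x{:}A.B)=w(A)+w(B),\qquad w(a\,\vec t)=1+w(\Delta_a).\]
Here $w(\Delta)$ is the sum of the weights of the types in $\Delta$.

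We allow $\beta$-reduction everywhere, including inside types. It is orthogonal and hence confluent. It terminates by the translation to the simply-typed $\lambda$-calculus used in \cite{HHP93}: type formers and connectives become constants, and $\lambda x{:}A.s$ becomes $(\lambda z.\lambda x.s)\,A$. We write $[e]$ for the normal form of $e$.

The \emph{inferred type} $\ty x$ of a variable is its declared type. We put $\ty(\lambda x{:}A.s)=\Pi x{:}A.\ty s$, and $\ty(s\,t)=B[x/t]$ if $\ty s=\Pi x{:}A.B$. In all other cases $\ty s=o$.

\subsection{Structural Properties}

A typing derivation ends with the rule for the outermost constructor, followed by conversions. A derivation of $A\,\tp$ or $A\equiv B$ ends with the rule for the outermost constructor. We use the resulting inversions freely. The next three lemmas are of a standard kind and are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:basic}
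\begin{enumerate}
\item Weakening is admissible. So are substitution and cut for an entry which is not followed by a type declaration.
\item Such an entry $x{:}A$ may be replaced by $x{:}A'$ if $\vdash A'\equiv A$, and such an entry $s$ may be replaced by $s'$ if $s'\vdash s$.
\item Provable equality is transitive. If $\Gamma\vdash s=_At$ and $\Gamma\vdash A\equiv B$, then $\Gamma\vdash s=_Bt$. Provably equivalent formulas are provably equal.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:fun}
Let $\Gamma\vdash\vec s:\Delta$, $\Gamma\vdash\vec t:\Delta$ and $\Gamma\vdash\vec s=_\Delta\vec t$.
\begin{enumerate}
\item If $\Gamma,\Delta\vdash B\,\tp$, then $\Gamma\vdash B[\vec s]\equiv B[\vec t]$.
\item If $\Gamma,\Delta\vdash u:B$, then $\Gamma\vdash u[\vec s]=_{B[\vec s]}u[\vec t]$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:sr}
\begin{enumerate}
\item $\equiv$ is an equivalence relation on the well-formed types.
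\item If $\Gamma\vdash s:A$, then $\Gamma\vdash s:\ty s$ and $\Gamma\vdash\ty s\equiv A$. If $s\,t$ is typable and $\ty s=\Pi x{:}B.C$, then $\Gamma\vdash t:B$.
\item If $\Gamma\vdash A\,\tp$, then $\Gamma\vdash A\equiv[A]$. If $\Gamma\vdash s:A$, then $\Gamma\vdash s=_A[s]$.
\end{enumerate}
\end{lemma}

\section{A Native Tableau Calculus for DHOL}\label{sec:calc}

\subsection{Obligations}

For a list $L$ of formulas, $\forall x{:}A.L$ and $s\limp L$ are formed elementwise. A comma denotes concatenation and $\varepsilon$ the empty list.

\begin{definition}
The \emph{obligations} of two types with the same skeleton are
\begin{gather*}
\ob{o\equiv o}=\varepsilon,\qquad\ob{a\,\vec s\equiv a\,\vec t}=(\vec s=_{\Delta_a}\vec t),\\
\ob{\Pi x{:}A.B\equiv\Pi x{:}A'.B'}=\ob{A\equiv A'},\ \forall x{:}A.\ob{B\equiv B'}.
\end{gather*}
We abbreviate $\ob s,\ob{\ty s\equiv A}$ by $\ob{s:A}$, and $\ob{s_1:A_1},\dots,\ob{s_n:A_n[\vec s]}$ by $\ob{\vec s:\Delta}$. The obligations of an expression are
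\begin{align*}
\ob o=\ob x=\ob\bot&=\varepsilon&\ob{a\,\vec s}&=\ob{\vec s:\Delta_a}\\
\ob{\lnot s}&=\ob s&\ob{s\,t}&=\ob s,\ob{t:A}\quad\text{if }\ty s=\Pi x{:}A.B\\
\ob{s\limp t}&=\ob s,\ s\limp\ob t&\ob{s=_At}&=\ob A,\ob{s:A},\ob{t:A}
\end{align*}
and $\ob{Qx{:}A.e}=\ob A,\forall x{:}A.\ob e$ for $Q\in\{\lambda,\forall,\Pi\}$, where $\ob e$ is computed under $x{:}A$.
\end{definition}

A list $L$ is \emph{orderly} in $\Gamma$ if each member has type $o$ whenever all earlier members are provable. It \emph{characterizes} a judgment $J$ if it is orderly and $\Gamma\vdash L$ is equivalent to $\Gamma\vdash J$.

\begin{lemma}\label{lem:ob}
Let $\Gamma$ and $\Gamma,\Delta$ be well-formed.
\begin{enumerate}
\item If $\Gamma\vdash\vec s:\Delta$ and $\Gamma\vdash\vec t:\Delta$, then $\vec s=_\Delta\vec t$ is orderly.
\item For well-formed $A$ and $B$, $\ob{A\equiv B}$ characterizes $A\equiv B$.
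\item $\ob A$ characterizes $A\,\tp$, $\ob s$ characterizes $s:\ty s$, and $\ob{\vec s:\Delta}$ characterizes $\vec s:\Delta$. For well-formed $A$, $\ob{s:A}$ characterizes $s:A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first $i-1$ equations give $A_i[\vec t]\equiv A_i[\vec s]$ by Lemmas~\ref{lem:fun} and~\ref{lem:sr}(1). Hence $t_i:A_i[\vec s]$.

For the rest we use two observations. First, $L,L'$ is orderly if $L$ is orderly and $\Gamma\vdash L$ implies that $L'$ is orderly. Second, if $L$ is orderly in a well-formed context $\Gamma,x{:}A$, then $\forall x{:}A.L$ is orderly in $\Gamma$, and it is provable exactly if $\Gamma,x{:}A\vdash L$. The same holds for $\Gamma,s$ and $s\limp L$.

(2) Use induction on the skeleton. For base types apply (1) and congBT. For $\Pi x{:}A.B$ and $\Pi x{:}A'.B'$, provability of $\ob{A\equiv A'}$ gives $A\equiv A'$. Then $B'$ is well-formed under $x{:}A$ by Lemma~\ref{lem:basic}(2), and the induction hypothesis and cong$\Pi$ apply.

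(3) Use induction on the expression. The claim for $\ob{s:A}$ follows from that for $\ob s$ by (2), conv and Lemma~\ref{lem:sr}(2). Every other clause lists the obligations for the premises of the corresponding formation or typing rule. The type and context of each premise are well-formed once the earlier premises hold, so the induction hypothesis and the two observations apply. Conversely, the judgment implies these premises by inversion and Lemma~\ref{lem:sr}(2).\qed
\end{proof}

\subsection{Rules}

A \emph{branch} is a shallowly typed context. A formula is \emph{on} the branch if it is the normal form of an entry. A variable is \emph{declared with type} $A$ if its declared type is $\beta$-equal to $A$.

\begin{definition}
The \emph{candidates} of skeleton $\sigma$ on a branch are the following terms.
\begin{itemize}
\item For $\sigma=o$, they are $\bot$ and $\lnot\bot$.
\item For $\sigma=a$, they are the sides of the disequations $s\neq_{a\,\vec u}t$ on the branch and, for each type $a\,\vec u$, the first variable declared with this type, if any.
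\item For a function skeleton, they are all normal terms of skeleton $\sigma$.
\end{itemize}
\end{definition}

The calculus $\xN$ is shown in Figure~\ref{fig:tab}. For $L=\varphi_1,\dots,\varphi_m$, the notation $\lnot L$ stands for the $m$ alternatives $\lnot\varphi_1\mid\dots\mid\lnot\varphi_m$. A rule applies if its premises are on the branch or are declarations of the branch. Each alternative extends the branch by the entries shown. A branch is \emph{refutable} if $\bot$ is on it, or if some rule applies and all its alternatives are refutable.

\begin{figure}[t]
\addtolength{\jot}{1ex}
\begin{gather*}
\rl{\lnot}\ \frac{s,\ \lnot s}{\bot}\qquad
\rl{\neq}\ \frac{s\neq_Ps}{\bot}\qquad
\rl{\lnot\lnot}\ \frac{\lnot\lnot s}{s}\qquad
\rl{\limp}\ \frac{s\limp t}{\lnot s\mid t}\qquad
\rl{\lnot\limp}\ \frac{\lnot(s\limp t)}{s,\lnot t}\\
\rl{BE}\ \frac{s\neq_ot}{s,\lnot t\mid\lnot s,t}\qquad
\rl{BQ}\ \frac{s=_ot}{s,t\mid\lnot s,\lnot t}\qquad
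\rl{\lnot\forall}\ \frac{\lnot\forall x{:}A.s}{y{:}A,\ \lnot s[x/y]}\\
\rl{FE}\ \frac{s\neq_{\Pi x:A.B}t}{\lnot\forall x{:}A.\,s\,x=_Bt\,x}\qquad
\rl{FQ}\ \frac{s=_{\Pi x:A.B}t}{\forall x{:}A.\,s\,x=_Bt\,x}\\
\rl{MAT}\ \frac{x\,\vec s,\ \lnot x\,\vec t}{\lnot(\vec s=_\Delta\vec t)}\qquad
\rl{DEC}\ \frac{x\,\vec s\neq_Px\,\vec t}{\lnot(\vec s=_\Delta\vec t)}\\
\rl{CON}\ \frac{s=_Pt,\quad u\neq_Qv}{\lnot\ob{P\equiv Q}\ \mid\ s\neq_Pu,\,t\neq_Pu\ \mid\ s\neq_Pv,\,t\neq_Pv}\\
\rl{\forall}\ \frac{\forall x{:}A.s}{\lnot\ob{u:A}\mid s[x/u]}\qquad
\rl{INH}\ \frac{x{:}\Pi\Delta.P}{\lnot\ob{\vec u:\Delta}\mid y{:}P[\vec u]}\qquad
\rl{NE}\ \frac{a{:}\tp}{y{:}a}
\end{gather*}
\caption{The calculus $\xN$. Here $P,Q$ are base types with the same skeleton and $y$ is fresh. In $\rl{MAT}$, $\rl{DEC}$ and $\rl{INH}$, $\Delta$ is the nonempty telescope of arguments in the declaration of $x$. In $\rl{\forall}$ and $\rl{INH}$, $u$ and the $u_i$ are candidates, and in $\rl{INH}$ the type $P$ is dependent. In $\rl{FE}$ and $\rl{FQ}$, $x$ is not free in $s$ or $t$.}
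\label{fig:tab}
\end{figure}

The last three lines differ from the native rules of \cite{NBK24} in $\rl{CON}$, $\rl{\forall}$, $\rl{INH}$ and $\rl{NE}$. All side conditions are decidable. Up to the name $y$, a branch admits only finitely many steps which use no candidate of function skeleton. On HOL problems all obligation lists are empty and $\rl{INH}$ never applies, so we essentially recover the calculus of \cite{BB11} without choice.

\begin{example}
Let $a$ and $b$ take one Boolean argument, and consider
\[k{:}b\,\bot,\quad h{:}b\,\bot\to a\,\bot,\quad\forall x{:}a\,\bot.\,\bot.\]
There is no candidate of skeleton $a$. Applying $\rl{INH}$ to $h$ and $k$ declares $y{:}a\,\bot$, and $\rl{\forall}$ with $y$ yields $\bot$. Both steps have the further alternative $\bot\neq_o\bot$, which is refuted by $\rl{BE}$.
\end{example}

\subsection{Soundness}

An alternative need not be well-formed. It is well-formed, however, once the alternatives to its left have been refuted. This was observed for decomposition in \cite{NBK24}.

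\begin{theorem}\label{thm:sound}
If $\Gamma$ is well-formed and refutable, then $\Gamma\vdash\bot$.
\end{theorem}

\begin{proof}
We use induction on the refutation. By Lemma~\ref{lem:sr}(3), every formula on $\Gamma$ is provable and hence well-typed. This settles the case where $\bot$ is on $\Gamma$. If the last step has alternatives $\lnot L$ with $L$ orderly, then $\Gamma\vdash L$. Indeed, once the earlier members are provable, the next member $\varphi$ has type $o$. The induction hypothesis then gives $\Gamma,\lnot\varphi\vdash\bot$, so $\Gamma\vdash\varphi$. We combine this fact with Lemma~\ref{lem:ob}.

For $\rl{\forall}$ we obtain $\Gamma\vdash u:A$, so $s[x/u]$ is provable. The last alternative is thus well-formed, and the induction hypothesis and cut give $\Gamma\vdash\bot$. For $\rl{INH}$ we obtain $\Gamma\vdash x\,\vec u:P[\vec u]$. The induction hypothesis gives $\Gamma,y{:}P[\vec u]\vdash\bot$, and we substitute $x\,\vec u$ for $y$.

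For $\rl{MAT}$ and $\rl{DEC}$, Lemma~\ref{lem:sr}(2) gives $\vec s:\Delta$ and $\vec t:\Delta$. So $\vec s=_\Delta\vec t$ is orderly and therefore provable. By Lemma~\ref{lem:fun}(2), $x\,\vec s=x\,\vec t$ is provable at the type $\ty(x\,\vec s)$. This contradicts the premises, by cong$\vdash$ for $\rl{MAT}$ and by $\ty(x\,\vec s)\equiv P$ for $\rl{DEC}$.

For $\rl{CON}$ we obtain $P\equiv Q$, so the last two alternatives are well-formed and hence inconsistent. Since $s=_Pt$, the assumption $s\neq_Pu$ implies $t\neq_Pu$. Thus $\Gamma\vdash s=_Pu$, and likewise $\Gamma\vdash s=_Pv$. By Lemma~\ref{lem:basic}(3), $\Gamma\vdash u=_Qv$, contradicting the second premise.

For $\rl{\limp}$ the first alternative gives $\Gamma\vdash s$. Then $t$ is provable, and the second alternative gives $\Gamma\vdash\bot$.

In the remaining rules all alternatives are well-formed by inversion, and hence inconsistent. For $\rl{\lnot}$, $\rl{\neq}$, $\rl{\lnot\lnot}$ and $\rl{FQ}$ the new formula is provable, so cut applies. For $\rl{\lnot\limp}$, $\rl{\lnot\forall}$, $\rl{BE}$ and $\rl{FE}$ we can prove the formula which the premise negates. This uses, respectively, the two introduction rules, Lemma~\ref{lem:basic}(3), and cong$\lambda$ with eta. For $\rl{BQ}$ use cong$\vdash$ and a case distinction on $s$. For $\rl{NE}$ use nonempty.\qed
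\end{proof}

\subsection{Possible Values}

Fix a well-formed branch $\Gamma_0$ which is not refutable. Enumerate all rule instances over a countable set of names, each infinitely often. If the $k$-th instance applies to $\Gamma_k$, let $\Gamma_{k+1}$ be an alternative which is not refutable, and otherwise let $\Gamma_{k+1}=\Gamma_k$. We choose fresh variables so that infinitely many names remain unused. Let $E$ be the union of these branches. In this subsection, expressions are formed over the declarations of $E$.

We write $s\in E$ if $[s]$ is on some $\Gamma_k$. Premises and candidates persist when a branch grows. Hence $E$ is \emph{saturated}: if the premises of a rule instance are in $E$, then so is one of its alternatives, for some variable $y$ where the rule introduces one. Moreover $\bot\notin E$. We do not assume that $E$ is well-formed.

A list $L$ is \emph{undenied} if $\lnot\varphi\notin E$ for all $\varphi\in L$. The following facts are immediate by induction. The list $\ob{A\equiv B}$ commutes with substitution and respects $\beta$-equality. If $y$ is declared with type $A$, then, up to $\beta$-equality,
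\begin{equation}\label{eq:ren}
\ob e[x/y]=\ob{e[x/y]}\quad\text{and}\quad(\ty s)[x/y]=\ty(s[x/y]),
\end{equation}
where the left sides are computed under $x{:}A$. Renaming also commutes with normalization.

\begin{definition}\label{def:codes}
By recursion on the weight of a skeleton $\sigma$ we define a set of \emph{codes} of skeleton $\sigma$. Codes of different skeletons are regarded as distinct. For each code $X$ we define a relation $A\pv X$, a set $D_X$ and a relation $s\pv_Xd$, where $A$ and $s$ have skeleton $\sigma$ and $d\in D_X$. A \emph{value} with code $X$ is a pair $v=(X,d)$ with $d\in D_X$. If $s\pv_Xd$, we write $s\pv v$ and say that $s$ \emph{realizes} $v$. A normal term $s$ \emph{fits} $X$ if either
\begin{itemize}
\item $s=\lambda x{:}A.t$, $X=\Pi(Y,Z)$ and $A\pv Y$, or
\item $s$ is not an abstraction, $\ob s$ is undenied and $\ty s\pv X$.
\end{itemize}

\emph{Booleans.} The only code is $o$. We put $o\pv o$ and $D_o=\{0,1\}$. We let $s\pv_o0$ if $[s]$ fits $o$ and $s\notin E$, and $s\pv_o1$ if $[s]$ fits $o$ and $\lnot s\notin E$.

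\emph{Base types.} Let $\Delta_a=x_1{:}A_1,\dots,x_n{:}A_n$, and let $v_i=(X_i,d_i)$ be a value with the skeleton of $A_i$. Then $X=a(v_1,\dots,v_n)$ is a code provided that, for all $i$,
\begin{equation}\label{eq:adm}
A_i[u_1,\dots,u_{i-1}]\pv X_i\quad\text{whenever }u_j\pv v_j\text{ for all }j<i.
\end{equation}
We let $a\,\vec u\pv X$ if $u_i\pv v_i$ for all $i$. Let $M_X$ be the set of normal terms which fit $X$. A subset of $M_X$ is \emph{compatible} if it has no elements $s,t$ with $(s\neq_Pt)\in E$ for some $P\pv X$. If some variable fits $X$, then $D_X$ consists of the maximal compatible subsets of $M_X$. Otherwise $D_X=\emptyset$. We let $s\pv_Xd$ if $[s]\in d$.

\emph{Function types.} The codes of skeleton $\sigma\to\tau$ are the pairs $X=\Pi(Y,Z)$, where $Y$ is a code of skeleton $\sigma$ and $Z$ maps $D_Y$ to codes of skeleton $\tau$. We let $\Pi x{:}A.B\pv X$ if $A\pv Y$ and $B[x/u]\pv Z(d)$ whenever $u\pv_Yd$. For $f\in\prod_{d\in D_Y}D_{Z(d)}$ we let $s\pv_Xf$ if $[s]$ fits $X$ and $s\,u\pv_{Z(d)}f(d)$ whenever $u\pv_Yd$. Finally, $D_X$ consists of those $f$ for which such an $s$ exists.
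\end{definition}

By induction on the weight, both relations are invariant under $\beta$-equality. A type may be related to many codes, and a term may realize many values.

\begin{lemma}\label{lem:cand}
Every value is realized by a candidate of some $\Gamma_k$.
\end{lemma}

\begin{proof}
We have $\bot\pv_o0$ since $\bot\notin E$, and $\lnot\bot\pv_o1$ by $\rl{\lnot\lnot}$. For function codes, normalize any realizer. Let $X$ be a base code and $d\in D_X$. If $d$ contains a side of a disequation of $E$, we are done. Otherwise any element of $M_X$ can be added to $d$ without losing compatibility, because $\rl{\neq}$ excludes $s\neq_Ps$. So $d=M_X$ by maximality. Some variable fits $X$, and hence so does the first variable declared with the same type.\qed
\end{proof}

The next lemma is the core of the proof. Its first three parts will exclude the alternatives which come from obligations.

\begin{lemma}\label{lem:main}
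Let $A\pv X$.
\begin{enumerate}
\item If $B\pv X$, then $\ob{A\equiv B}$ is undenied.
\item $\ob{[A]}$ is undenied.
\item If $s\pv_Xd$, then $\ob{[s]:A}$ is undenied.
\item If $s\pv_Xd$ and $t\pv_Xd$, then $(s\neq_At)\notin E$.
\item If $x$ is declared with type $A$, then $x\pv_Xd$ for some $d\in D_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove all parts together by induction on $w(A)$, and assume that $A,B,s,t$ are normal. Part (5) for a type $C\pv Y$ and the rule $\rl{\lnot\forall}$ give:
\begin{quote}
$(\dagger)$ If $\lnot\forall x{:}C.\varphi\in E$, then there are a variable $y$ declared with type $C$ and an $e\in D_Y$ such that $y\pv_Ye$ and $\lnot\varphi[x/y]\in E$.
\end{quote}
In the function cases of (1)--(4), let $A=\Pi x{:}C.C'$ and $X=\Pi(Y,Z)$. Then $(\dagger)$ is available for $Y$, and $y\pv_Ye$ implies $C'[x/y]\pv Z(e)$.

(1) For $o$ the list is empty. Let $A=a\,\vec s$, $B=a\,\vec t$ and $X=a(\vec v)$. Both $s_i$ and $t_i$ realize $v_i$, and $A_i[\vec s]\pv X_i$ by \eqref{eq:adm}. So (4) at a lower weight excludes $s_i\neq_{A_i[\vec s]}t_i$. If $B=\Pi x{:}B_1.B_2$, then $\ob{C\equiv B_1}$ is undenied by induction. If a member of $\forall x{:}C.\ob{C'\equiv B_2}$ were denied, then by $(\dagger)$ a member of $\ob{C'[x/y]\equiv B_2[x/y]}$ would be denied. Both types are related to $Z(e)$, so this contradicts the induction hypothesis.

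(2) For $o$ the list is empty. For $a\,\vec s$ use \eqref{eq:adm} and (3) at lower weights. In the function case, $\ob C$ is undenied by induction. So is $\forall x{:}C.\ob{C'}$, by $(\dagger)$, \eqref{eq:ren} and the induction hypothesis for $C'[x/y]$.

(3) The term $s$ fits $X$. If it is not an abstraction, then $\ob s$ is undenied and $\ty s\pv X$, so (1) applies. If $s=\lambda x{:}B.u$, then $B\pv Y$ and
\[\ob{s:A}=\ob B,\ \forall x{:}B.\ob u,\ \ob{B\equiv C},\ \forall x{:}B.\ob{\ty u\equiv C'}.\]
The first and third lists are undenied by (2) and (1). Suppose a member of one of the other two is denied. By $(\dagger)$ for $B$ and \eqref{eq:ren}, a member of $\ob{u[x/y]:C'[x/y]}$ is denied, where $y\pv_Ye$. But $u[x/y]=[s\,y]$ realizes $d(e)$, which contradicts the induction hypothesis.

(4) Suppose $(s\neq_At)\in E$. For $o$, the rule $\rl{BE}$ puts one of $s,t$ and the negation of the other into $E$, so they have no common value. For a base type, $d$ would not be compatible. In the function case, $\rl{FE}$ and $(\dagger)$ give $(s\,y\neq_{C'[x/y]}t\,y)\in E$ with $y\pv_Ye$. Both sides realize $d(e)$, which contradicts the induction hypothesis.

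(5) Write $A=\Pi x_1{:}A_1\dots\Pi x_n{:}A_n.B$, where $B$ is $o$ or a base type. A \emph{path} of length $k\le n$ is a sequence $d_1,\dots,d_k$ such that
\[X_0=X,\qquad X_{j-1}=\Pi(Y_j,Z_j),\qquad d_j\in D_{Y_j},\qquad X_j=Z_j(d_j).\]
Let $S$ be the set of all normal terms $x\,u_1\dots u_k$ with $u_j\pv_{Y_j}d_j$. It is nonempty by Lemma~\ref{lem:cand}. Unfolding $A\pv X$ gives $A_j[\vec u]\pv Y_j$ and $\ty(x\,\vec u)\pv X_k$. By (3) at lower weights, $\ob{x\,\vec u}$ is undenied. So all members of $S$ fit $X_k$. We show by downward induction on $k$ that they realize a common element of $D_{X_k}$. The case $k=0$ is the claim.

If $k<n$, choose for each $d\in D_{Y_{k+1}}$ a common element $f(d)$ for the path extended by $d$. Every member of $S$ realizes $f$, and so $f\in D_{X_k}$.

Let $k=n$. For $x\,\vec u,x\,\vec u'\in S$, part (4) at lower weights shows that no disequation $u_j\neq_{A_j[\vec u]}u'_j$ is in $E$. If $B=o$, then by $\rl{MAT}$ (or $\rl{\lnot}$ if $n=0$) we cannot have both $x\,\vec u\in E$ and $\lnot x\,\vec u'\in E$. Hence all of $S$ realizes $0$ or all of $S$ realizes $1$. If $B$ is a base type, then $S$ is compatible by $\rl{DEC}$ (or $\rl{\neq}$ if $n=0$). By Zorn's lemma it extends to a maximal compatible set.

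It remains to find a variable which fits $X_n$. If $n=0$, take $x$. If $B$ is simple, use $\rl{NE}$. Otherwise choose candidates $u_j\pv_{Y_j}d_j$ by Lemma~\ref{lem:cand}. Their obligations are undenied, so $\rl{INH}$ provides a variable declared with type $B[\vec u]$. It fits $X_n$ because $B[\vec u]\pv X_n$.\qed
\end{proof}

\begin{lemma}\label{lem:pos}
Let $A\pv X$ and $d,e\in D_X$.
\begin{enumerate}
\item If $\forall x{:}A.s\in E$, then $s[x/u]\in E$ for some $u\pv_Xd$.
\item If $(s=_At)\in E$, $s\pv_Xd$ and $t\pv_Xe$, then $d=e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply $\rl{\forall}$ with a candidate $u\pv_Xd$. Lemma~\ref{lem:main}(3) excludes all alternatives but the last.

(2) Use induction on the weight. For $o$ apply $\rl{BQ}$. Let $A=\Pi x{:}C.C'$, $X=\Pi(Y,Z)$ and $c\in D_Y$. By $\rl{FQ}$ and (1), $(s\,u=_{C'[x/u]}t\,u)\in E$ for some $u\pv_Yc$. The induction hypothesis gives $d(c)=e(c)$.

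Let $A$ be a base type and suppose $d\neq e$. By maximality, $d\cup e$ is not compatible. So $(u\neq_Qv)\in E$ for some $Q\pv X$ and $u,v\in d\cup e$. By Lemma~\ref{lem:main}(1) and $\rl{CON}$, both $s\neq_Ar$ and $t\neq_Ar$ are in $E$ for some $r\in\{u,v\}$. The former is impossible if $r\in d$, and the latter if $r\in e$.\qed
\end{proof}

\subsection{Completeness}

Following Streicher \cite{S91}, we interpret expressions by a partial function and then show that it is defined on the well-formed ones. An \emph{assignment} $\rho$ maps variables to values of the same skeleton. We write $\rho^x_v$ for its update at $x$, and $0,1$ for the values $(o,0),(o,1)$.

\begin{definition}
Let $\rho$ be defined on the free variables of $e$. The code or value $\sem e\rho$ is given by the following clauses. It is defined only if everything that the clause refers to is defined. In the clauses for binders, $Y=\sem A\rho$ and $d$ ranges over $D_Y$.
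\begin{itemize}
\item $\sem o\rho=o$, and $\sem{a\,\vec t}\rho=a(\sem{t_1}\rho,\dots,\sem{t_n}\rho)$ if this is a code.
\item $\sem{\Pi x{:}A.B}\rho=\Pi(Y,Z)$, where $Z(d)=\sem B\rho^x_{(Y,d)}$.
\item $\sem x\rho=\rho(x)$, $\sem\bot\rho=0$ and $\sem{\lnot s}\rho=1-\sem s\rho$.
\item $\sem{\lambda x{:}A.s}\rho=(\Pi(Y,Z),f)$ if this is a value, where $(Z(d),f(d))=\sem s\rho^x_{(Y,d)}$.
\item $\sem{s\,t}\rho=(Z(d),f(d))$ if $\sem s\rho=(\Pi(Y,Z),f)$ and $\sem t\rho=(Y,d)$.
\item $\sem{s\limp t}\rho$ is $1$ if $\sem s\rho=0$, and is $\sem t\rho$ if $\sem s\rho=1$.
\item $\sem{s=_At}\rho$ is defined if $\sem s\rho$ and $\sem t\rho$ both have code $\sem A\rho$. It is $1$ if they are equal and $0$ otherwise.
\item $\sem{\forall x{:}A.s}\rho$ is $1$ if all $\sem s\rho^x_{(Y,d)}$ are $1$, and $0$ if all are defined and one is $0$.
\end{itemize}
\end{definition}

By structural induction, $\sem e\rho$ depends only on the values of the free variables of $e$. Moreover, if $\sem t\rho=v$, then $\sem{e[x/t]}\rho$ and $\sem e\rho^x_v$ are both undefined or equal. We call this the \emph{substitution property}.

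\begin{lemma}\label{lem:fund}
Let $\theta$ be a substitution with $\theta(x)\pv\rho(x)$ for all free variables $x$ of $e$. If $\sem e\rho$ is defined, then $e\theta\pv\sem e\rho$. Furthermore, the proviso ``if this is a value'' in the clause for $\lambda$ always holds.
\end{lemma}

\begin{proof}
We use induction on $e$. For variables, applications, $\bot$ and types, the claim follows from Definition~\ref{def:codes} and the induction hypothesis. Under a binder, we extend $\theta$ by an arbitrary realizer $u$ of $(Y,d)$.

Let $e=\lambda x{:}A.s$. Since $A\theta\pv Y$, the term $[e\theta]$ fits $\Pi(Y,Z)$. For $u\pv_Yd$, the term $(e\theta)\,u$ is $\beta$-equal to $s\theta[x/u]$, which realizes $(Z(d),f(d))$. So $e\theta$ realizes $f$. By Lemma~\ref{lem:cand}, a suitable $\theta$ exists for every $\rho$, which proves the proviso.

In the remaining cases $e$ is a formula. Write $s',t',A'$ for $[s\theta],[t\theta],[A\theta]$. We must show that $\ob{[e\theta]}$ is undenied, that $\lnot e\theta\notin E$ if the value is $1$, and that $e\theta\notin E$ if the value is $0$.

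Let $e=\lnot s$. The obligations are those of $s'$. If $s'\pv1$, then $\lnot s'\notin E$. If $s'\pv0$, then $\lnot\lnot s'\notin E$ by $\rl{\lnot\lnot}$.

Let $e=(s\limp t)$. The list $\ob{s'}$ is undenied by induction. If $\sem s\rho=0$, then $s'\notin E$, so by $\rl{\lnot\limp}$ no formula $\lnot(s'\limp\varphi)$ is in $E$. This covers both the remaining obligations and the value $1$. If $\sem s\rho=1$, then $\lnot s'\notin E$ and $t'\pv\sem t\rho$. The rule $\rl{\lnot\limp}$ shows that $s'\limp\ob{t'}$ is undenied and handles the value $1$. The rule $\rl{\limp}$ handles the value $0$.

Let $e=(s=_At)$. The obligations are undenied by Lemma~\ref{lem:main}(2,3). The value $1$ is handled by Lemma~\ref{lem:main}(4) and the value $0$ by Lemma~\ref{lem:pos}(2).

Let $e=\forall x{:}A.s$. By induction, $A'\pv Y$, and
\[s'[x/u]\pv\sem s\rho^x_{(Y,d)}\quad\text{whenever }u\pv_Yd.\]
The list $\ob{A'}$ is undenied by Lemma~\ref{lem:main}(2). If $u$ is a variable $y$, then $s'[x/y]$ is normal and fits $o$. So $\forall x{:}A'.\ob{s'}$ is undenied by $(\dagger)$ and \eqref{eq:ren}. Finally, $(\dagger)$ handles the value $1$ and Lemma~\ref{lem:pos}(1) the value $0$.\qed
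\end{proof}

Let $\Gamma$ consist of a prefix of $\Gamma_0$ followed by variable declarations and formulas. Derivations in such a context involve only contexts of this form. An assignment $\rho$ \emph{satisfies} $\Gamma$ if
\begin{itemize}
\item $\rho(x)$ has code $\sem A\rho$ for all $x{:}A$ in $\Gamma$,
\item $\sem s\rho=1$ for all formulas $s$ in $\Gamma$, and
\item $x\pv\rho(x)$ for all variables $x$ which precede a type declaration of $\Gamma$.
\end{itemize}

\begin{lemma}\label{lem:valid}
Let $\rho$ satisfy $\Gamma$. If $\Gamma\vdash A\,\tp$, then $\sem A\rho$ is defined. If $\Gamma\vdash A\equiv B$, then $\sem A\rho$ and $\sem B\rho$ are defined and equal. If $\Gamma\vdash s:A$, then $\sem s\rho$ is a value with code $\sem A\rho$. If $\Gamma\vdash s$, then $\sem s\rho=1$.
\end{lemma}

\begin{proof}
We use induction on the derivation, for all $\rho$. Of the tacit premises we need only the well-formedness of contexts. A derivation in the context $\Gamma,x{:}A$ contains one of $\Gamma\vdash A\,\tp$. So $\sem A\rho$ is defined, and $\rho^x_v$ satisfies $\Gamma,x{:}A$ for every value $v$ with this code. Similarly, $\rho$ satisfies $\Gamma,s$ if $\sem s\rho=1$.

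Consider the rule type. By induction and the substitution property, $v_i=\sem{s_i}\rho$ has the code $X_i=\sem{A_i}\rho'$, where $\rho'$ extends $\rho$ by $x_j\mapsto v_j$ for $j<i$. Let $u_j\pv v_j$ for $j<i$. The other free variables of $A_i$ precede the declaration of $a$, so each of them realizes its own value. Lemma~\ref{lem:fund} gives $A_i[\vec u]\pv X_i$. Thus \eqref{eq:adm} holds and $a(\vec v)$ is a code. For congBT the same argument applies, and the two tuples of values coincide.

For nonempty we need a value with code $\sem A\rho$ for each simple type $A$. This is clear for $o$. For a simple base type it follows from $\rl{NE}$ and Lemma~\ref{lem:main}(5). For $B\to C$, take $\sem{\lambda x{:}B.z}\rho^z_v$, where $v$ has code $\sem C\rho$.

The typing rule for $\lambda$ and cong$\lambda$ use the last claim of Lemma~\ref{lem:fund}. The typing rule for application, beta, congAppl and the elimination of $\forall$ use the substitution property. The rule eta holds because function values are functions on $D_Y$, and boolExt holds because $D_o=\{0,1\}$. The other rules can be read off from the clauses, since $=$ and $\equiv$ are interpreted as identity and the connectives as truth functions. In particular, $s\limp t$ requires a value for $t$ only if $\rho$ satisfies $\Gamma,s$.\qed
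\end{proof}

\begin{theorem}\label{thm:complete}
If $\Gamma_0$ is well-formed and $\Gamma_0\vdash\bot$, then $\Gamma_0$ is refutable.
\end{theorem}

\begin{proof}
Suppose that $\Gamma_0$ is not refutable, and construct $E$ as above. Going through $\Gamma_0$ from left to right, we build an assignment $\rho$ which satisfies the current prefix and has $x\pv\rho(x)$ for all its variables. A type declaration needs no action.

If the next entry is $x{:}A$, then $X=\sem A\rho$ is defined by Lemma~\ref{lem:valid}. Lemma~\ref{lem:fund} with the identity substitution gives $A\pv X$. By Lemma~\ref{lem:main}(5) we can choose a value $\rho(x)$ with code $X$ which $x$ realizes.

If the next entry is a formula $s$, the same two lemmas show that $\sem s\rho$ is defined and realized by $s$. Since $s\in E$, it is $1$.

So $\rho$ satisfies $\Gamma_0$. Since $\sem\bot\rho=0$, Lemma~\ref{lem:valid} gives $\Gamma_0\nvdash\bot$.\qed
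\end{proof}

\begin{corollary}[Cut admissibility]
If $\Gamma\vdash s:o$ and both $\Gamma,s$ and $\Gamma,\lnot s$ are refutable, then $\Gamma$ is refutable.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:sound} gives $\Gamma\vdash\lnot s$ and $\Gamma\vdash\lnot\lnot s$. Now apply Theorem~\ref{thm:complete}.\qed
\end{proof}

\section{Type Checking}\label{sec:check}

Theorems~\ref{thm:sound} and~\ref{thm:complete} assume a well-formed input. The calculus can establish this assumption itself. Call a list $L$ \emph{discharged} in $\Gamma$ if $\Gamma,\lnot\varphi$ is refutable for every $\varphi\in L$.

\begin{corollary}
Let $\Gamma$ be well-formed, and let $s,A,B$ be shallowly typed with matching skeletons. Each of the following judgments holds if and only if the list below it is discharged in $\Gamma$.
\[\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c}
\Gamma\vdash A\,\tp&\Gamma\vdash A\equiv B&\Gamma\vdash s:A&\Gamma\vdash s\\[2pt]
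\ob A&\ob A,\ob B,\ob{A\equiv B}&\ob A,\ob{s:A}&\ob s,s
\end{array}\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:ob}, each list characterizes its judgment. If the list is discharged, then its members are in turn well-typed and, by Theorem~\ref{thm:sound}, provable. Conversely, if $\varphi$ is provable, then $\Gamma,\lnot\varphi$ is well-formed and inconsistent, so Theorem~\ref{thm:complete} applies.\qed
\end{proof}

Applied to one entry after another, including the entries of telescopes, the corollary also characterizes the well-formed contexts. Every judgment of DHOL is thus equivalent to a shallow type check together with finitely many refutations in $\xN$.

\section{Case Study: Where the Erasure Fails}\label{sec:erasure}

We recall the erasure of \cite{RRB23} as it is used in \cite{NBK24}. Types are replaced by their skeletons. Each $a$ receives a predicate $a^*$, whose only axiom is $a^*\,\vec x\,u\,v\limp u=v$. An equation $s=_At$ becomes $A^*\,s\,t$. Here $o^*$ is equality, $(a\,\vec t)^*$ is $a^*$ applied to the erased arguments, and
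\[(\Pi x{:}A.B)^*\,f\,g\ =\ \forall x,y.\ A^*\,x\,y\limp B^*\,(f\,x)\,(g\,y).\]
Quantified and declared variables are guarded by $A^*\,x\,x$. A further simplification for simple types plays no role below.

The calculus $\xT$ of \cite[Fig.~2]{NBK24} has native rules, rules which copy erased entries to a separate HOL context, and the HOL tableau rules for that context. Its native rules are those of Figure~\ref{fig:tab} without $\rl{INH}$, $\rl{NE}$ and the obligations. Confrontation requires $P$ and $Q$ to be identical, and instantiation requires $\Gamma\vdash u:A$.

\begin{proposition}\label{prop:inc}
The following theory is inconsistent in DHOL but has no refutation in $\xT$:
\begin{gather*}
b{:}\Pi z{:}o.\tp,\quad a{:}\Pi p{:}(b\,\bot\to o).\tp,\quad f{:}b\,\bot\to o,\quad g{:}b\,\bot\to o,\quad f=_{b\,\bot\to o}g,\\
c{:}a\,f,\quad d{:}a\,f,\quad c=_{a\,f}d,\quad c\neq_{a\,g}d.
\end{gather*}
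\end{proposition}

\begin{proof}
From $f=g$ we get $a\,f\equiv a\,g$. So the theory is well-formed, and it is inconsistent by Lemma~\ref{lem:basic}(3).

The only native step of $\xT$ adds $\forall x{:}b\,\bot.\,f\,x=_og\,x$. This formula has no instances, because there is no term of skeleton $b$. The erasures of all entries, including the new one, have a HOL model. Let $a$ and $b$ be singletons, let $b^*$ be always false, let $f$ and $g$ be the two predicates on $b$, and let $a^*\,p\,u\,v$ hold exactly if $p=f$. Every HOL step preserves satisfiability in some alternative, so no refutation exists.\qed
\end{proof}

In $\xN$, one application of $\rl{CON}$ yields
\[f\neq g\ \mid\ c\neq c,\ d\neq c\ \mid\ c\neq d,\ d\neq d,\]
and all three alternatives close at once. Proposition~\ref{prop:inc} contradicts the completeness theorem \cite[Theorem~4]{NBK24}. The cause is that no axiom makes $a^*$ respect the erased equality of its arguments. The completeness of the erasure, quoted as \cite[Theorem~1]{NBK24}, therefore fails for types indexed by functions.

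\begin{proposition}\label{prop:uns}
The following theory is consistent in DHOL, but its erasure is inconsistent in HOL:
\[a{:}\Pi z{:}o.\tp,\quad b{:}\Pi z{:}o.\tp,\quad\forall x{:}a\,\bot.\,\bot,\quad\forall h{:}(a\,\bot\to b\,\bot).\,\bot.\]
\end{proposition}

\begin{proof}
There is no candidate of skeleton $a$, and no normal term of skeleton $a\to b$. So no rule of $\xN$ applies, and the theory is consistent by Theorem~\ref{thm:complete}.

In the erasure, the first formula and the axiom for $a^*$ make $a^*\,\bot$ empty. Every $h$ of type $a\to b$ then satisfies its guard. Since HOL types are nonempty, the second formula yields $\bot$.\qed
\end{proof}

By \cite[Lemma~2]{NBK24}, $\xT$ refutes this theory, contrary to the soundness theorem \cite[Theorem~3]{NBK24}. Our tacit premises are not responsible, since the proof of Lemma~\ref{lem:valid} uses only the well-formedness of contexts. This second discrepancy is the milder one. The theory has no model with full function spaces, so one may equally blame the rule nonempty, which \cite{NBK24} restricts to simple types. Neither proposition calls the native rules of \cite{NBK24} into question.

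\section{Conclusion}

We have given a cut-free tableau calculus which captures provability and typing in DHOL exactly. It needs neither an erasure nor a typing oracle, and its instantiations are restricted as in HOL. It differs from the native rules of \cite{NBK24} in four rules, which suggests that it can be added to their prover Lash, but we have not implemented it. Our results concern the monomorphic logic of \cite{NBK24}. We leave open their extension to choice operators, polymorphism and predicate subtypes, as well as a repair of the erasure which accounts for both examples of Section~\ref{sec:erasure}.

\begin{thebibliography}{99}
\bibitem{BB11} Backes, J., Brown, C.E.: Analytic tableaux for higher-order logic with choice. Journal of Automated Reasoning \textbf{47}, 451--479 (2011)
\bibitem{BK26} Benzm\"uller, C., Kirchner, D.: HOL in HOL: mechanized soundness, completeness and consistency, with and without infinity. arXiv:2611.17884 (2026)
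\bibitem{B07} Brown, C.E.: Automated Reasoning in Higher-Order Logic: Set Comprehension and Extensionality in Church's Type Theory. College Publications (2007)
\bibitem{BS10} Brown, C.E., Smolka, G.: Analytic tableaux for simple type theory and its first-order fragment. Logical Methods in Computer Science \textbf{6}(2) (2010)
\bibitem{HHP93} Harper, R., Honsell, F., Plotkin, G.: A framework for defining logics. Journal of the ACM \textbf{40}(1), 143--184 (1993)
\bibitem{NBK24} Niederhauser, J., Brown, C.E., Kaliszyk, C.: Tableaux for automated reasoning in dependently-typed higher-order logic (extended version). arXiv:2410.14232 (2024)
\bibitem{P68} Prawitz, D.: Hauptsatz for higher order logic. Journal of Symbolic Logic \textbf{33}, 452--457 (1968)
\bibitem{RBK24} Ranalter, D., Brown, C.E., Kaliszyk, C.: Experiments with choice in dependently-typed higher-order logic. In: Proc.\ LPAR (2024)
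\bibitem{RKRS25} Ranalter, D., Kaliszyk, C., Rabe, F., Sutcliffe, G.: The dependently typed higher-order form for the TPTP World. arXiv:2507.03208 (2025)
\bibitem{RKR26} Ranalter, R., Kaliszyk, C., Rabe, F.: Polymorphism meets DHOL. arXiv:2605.00295 (2026)
\bibitem{RR25} Rothgang, C., Rabe, F.: Subtyping in DHOL -- extended preprint. arXiv:2507.02855 (2025)
\bibitem{RRB23} Rothgang, C., Rabe, F., Benzm\"uller, C.: Theorem proving in dependently-typed higher-order logic. In: Proc.\ CADE-29. LNAI, vol.~14132, pp.~438--455 (2023). Extended version: arXiv:2305.15382
\bibitem{ROS98} Rushby, J., Owre, S., Shankar, N.: Subtypes for specifications: Predicate subtyping in PVS. IEEE Transactions on Software Engineering \textbf{24}(9), 709--720 (1998)
\bibitem{S91} Streicher, T.: Semantics of Type Theory. Birkh\"auser (1991)
\bibitem{T67} Takahashi, M.: A proof of cut-elimination theorem in simple type-theory. Journal of the Mathematical Society of Japan \textbf{19}, 399--410 (1967)
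\end{thebibliography}

\appendix
\section{Structural Properties of DHOL}\label{app}

\begin{proof}[of Lemma~\ref{lem:basic}]
(1) Use induction on derivations. Every rule is stable under the three operations, except for the lookup of the removed entry. That lookup is replaced by a weakening of the given derivation.

(2) Insert $x'{:}A'$ before $x{:}A$, substitute $x'$ for $x$ using conv, and rename. For a formula, insert $s'$ before $s$ and cut.

(3) Let $x{:}A\vdash\varphi:o$ and $\vdash s=_At$. Then refl and congAppl give $(\lambda x{:}A.\varphi)\,s=_o(\lambda x{:}A.\varphi)\,t$. By beta, sym and cong$\vdash$, the formula $\varphi[x/s]$ implies $\varphi[x/t]$. Taking $\varphi=(r=_Ax)$ yields transitivity. Taking $\varphi=(s=_Bx)$, which is well-typed by conv, yields the second claim. Finally, boolExt applied to $\lambda x{:}o.\,(x\neq_o\bot\limp x=_o\lnot\bot)$ shows that every formula equals $\bot$ or $\lnot\bot$. For two equivalent formulas, cong$\vdash$ excludes the mixed cases and transitivity settles the others.\qed
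\end{proof}

\begin{proof}[of Lemma~\ref{lem:fun}]
We use induction on $N=w(\Delta)+w(B)$. For fixed $N$ we first prove (1), by an inner induction on $w(B)$, and then (2). The outer induction hypothesis gives $A_i[\vec s]\equiv A_i[\vec t]$ for all $i$. By sym and Lemma~\ref{lem:basic}(3), the assumptions therefore also hold with $\vec s$ and $\vec t$ exchanged.

(1) The case $B=o$ is trivial. If $B=a\,\vec u$, then $\Gamma,\Delta\vdash\vec u:\Delta_a$, and the types in $\Delta_a$ have smaller weight than $B$. So (2) supplies the premises of congBT. Let $B=\Pi y{:}C.C'$. The outer hypothesis gives $C[\vec s]\equiv C[\vec t]$. In the context $\Gamma,y{:}C[\vec s]$, the tuples $\vec s,y$ and $\vec t,y$ thus meet the assumptions for the telescope $\Delta,y{:}C$. The inner hypothesis gives $C'[\vec s]\equiv C'[\vec t]$, and cong$\Pi$ applies.

(2) Let $f=\lambda\Delta.u$ and $B_i=\Pi x_{i+1}{:}A_{i+1}\dots\Pi x_n{:}A_n.B$. The first $i$ entries of $\Delta$ and $B_i$ have total weight $N$, so (1) gives $B_i[\vec t]\equiv B_i[\vec s]$. Hence the equations
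\[f\,s_1\dots s_i=_{B_i[\vec s]}f\,t_1\dots t_i\]
are well-typed, and they follow one after another by congAppl. Repeated use of beta and congAppl gives $f\,\vec s=_{B[\vec s]}u[\vec s]$ and $f\,\vec t=_{B[\vec t]}u[\vec t]$. We conclude with Lemma~\ref{lem:basic}(3).\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:sr}]
(1) Reflexivity is Lemma~\ref{lem:fun}(1) for the empty telescope. Symmetry and transitivity follow by induction on the skeleton. At $\Pi$, Lemma~\ref{lem:basic}(2) changes the type of the bound variable. At base types, Lemmas~\ref{lem:fun}(1) and~\ref{lem:basic}(3) move the equations between the arguments to the required types.

(2) Use induction on the typing derivation. The rule conv is handled by transitivity, and abstraction by cong$\Pi$. Let $s\,t:C'[x/t]$ be derived from $s:\Pi x{:}B'.C'$ and $t:B'$, and let $\ty s=\Pi x{:}B.C$. The induction hypothesis and inversion give $B\equiv B'$ and $x{:}B\vdash C\equiv C'$. Hence $t:B$ and $s\,t:C[x/t]$, and $C[x/t]\equiv C'[x/t]$ by substitution. The other cases are immediate.

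(3) By transitivity it suffices to treat one reduction step. We use induction on its position, and by (2) we may assume that terms are given their inferred types.
\begin{itemize}
\item For a redex $(\lambda x{:}B.u)\,t$ at the root, (2) and substitution give $u[x/t]:(\ty u)[x/t]$, so beta applies.
\item Inside an application, use congAppl for the function and Lemma~\ref{lem:fun}(2) for the argument.
\item Inside $\lambda$, $\Pi$ or $\forall$, use the congruence rule. If the type of the bound variable is reduced, the result is well-formed by Lemma~\ref{lem:basic}(2).
\item Inside an argument of a base type, Lemma~\ref{lem:fun}(1) and conv retype the later arguments one by one, and congBT applies.
\item Inside $\lnot$, $\limp$ or $=$, the reduct is well-typed by the induction hypothesis, conv and Lemma~\ref{lem:basic}(2). It is provably equivalent to the original formula by cong$\vdash$ and Lemma~\ref{lem:basic}(3), and hence provably equal to it.\qed
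\end{itemize}
\end{proof}

\end{document}
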